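# A short proof of the $N_p$ criterion for rational surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Gallego and Purnaprajna relating property $N_p$ for an ample line bundle $L$ on a rational surface $X$ to the number $-K_X\cdot L$. A single vanishing statement on $X$ yields base-point-freeness, projective normality and the linearity of the syzygies. No theorem on curves or on anticanonical linear systems is needed. The proof also shows that the hypothesis of base-point-freeness can be dropped on every rational surface.

## 0. Introduction

The purpose of this note is to simplify the proof of the main theorem of [GP], which concerns the following property. We work over $\mathbf C$, and surfaces are smooth and projective.

**Definition 0.1.** A line bundle $L$ on $X$ satisfies *property $N_0$* if it is very ample and the image of $X$ under $|L|$ is projectively normal. It satisfies *property $N_p$* if in addition, for $1\le i\le p$, all minimal $i$-th syzygies of the homogeneous coordinate ring have degree $i+1$.

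Let $L$ be an ample line bundle on a rational surface $X$. Theorem 1.3 of [GP] makes two assertions.

- If $L$ is base-point-free and $-K_X\cdot L\ge p+3$, then $L$ satisfies $N_p$.
- If $X$ is *anticanonical*, that is, if $-K_X$ is effective, then $L$ satisfies $N_p$ if and only if $-K_X\cdot L\ge p+3$.

We prove both, the first without assuming that $L$ is base-point-free. For surfaces of minimal degree, such as $(\mathbf P^2,\mathcal O(1))$, the "only if" is true only when $p$ is not allowed to exceed the length of the resolution. We settle that case as well (see Remark 1.4).

The proof in [GP] passes to a smooth curve in $|L|$ and compares its multiplication maps and Betti numbers with those of $X$. It then quotes four theorems:

- Castelnuovo's theorem on normal generation;
- Green's theorem on curves of degree at least $2g+1+p$ ([G], Theorem 4.a.1);
- the theorem of Green and Lazarsfeld on the failure of $N_p$ for curves ([GL], Theorem 2);
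- Harbourne's theorem on linear systems on anticanonical surfaces ([Hb], Theorem III.1), which supplies base-point-freeness and is proved by a case analysis of fixed components.

Hyperplane sections are also the method of Hà [Ha] for adjoint bundles on regular surfaces, and of Lee, Li and Park ([LLP], Corollary 3.11), who compute the first nonzero Betti number of weight two. For toric surfaces, Schenck [S] deduces the criterion from Green's theorem, and Castryck, Cools, Demeyer and Lemmens [CCDL] apply Koszul duality on the surface itself.

Our proof uses none of these results. Besides basic facts on free resolutions, it needs only Riemann–Roch, Serre duality and Kodaira vanishing. Let $M$ be the kernel of $H^0(L)\otimes\mathcal O_X\to L$. On a surface, $M$ is a vector bundle *even if $L$ has base points*, and we show that
$$H^2\bigl(\textstyle\bigwedge^jM\otimes mL\bigr)=0\qquad\text{for } m\ge0 \text{ and } j<-K_X\cdot L .$$
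The case $j=1$ removes the base points, and the cases $2\le j\le p+2$ give $N_p$. At $j=-K_X\cdot L$, an anticanonical section shows that the vanishing fails, which gives the converse.

Several ingredients are borrowed. Lemma 1.2 and its proof are Green's ([G], Theorem 3.a.1). Combining it with duality ([G], Theorem 2.c.6) is how Green treats curves, and the formulation with kernel bundles follows [EL]. The section in Step 3 is of the kind constructed by Green and Lazarsfeld in the appendix to [G]. Testing whether $K_X+F$ is effective, for $F$ the fixed divisor, is a device of [Hb]. Our contribution is to run Green's argument before $L$ is known to be free, so that it proves freeness too. We have not found this use of it in the literature, nor Theorem 1.3(a) for arbitrary rational surfaces.

## 1. Rational surfaces

Throughout, $X$ is a rational surface, so $H^1(\mathcal O_X)=H^2(\mathcal O_X)=0$. We write $K=K_X$ and use additive notation for line bundles.

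Let $L$ be a line bundle and $V=H^0(L)$. For a nonzero subspace $U\subseteq V$, let $F_U$ be the largest divisor on which all sections in $U$ vanish, and put
$$M_U=\ker\,(U\otimes\mathcal O_X\longrightarrow L).$$
We abbreviate $F=F_V$ and $M=M_V$. Two preliminary facts are needed.

**Observation 1.1.** *The sheaf $M_U$ is locally free of rank $\dim U-1$, and $\det M_U=F_U-L$.*

*Proof.* The kernel of a map of vector bundles on a smooth surface is locally free, because the local rings have global dimension at most $2$. Outside a finite set, the image of $U\otimes\mathcal O_X$ is the line bundle $L-F_U$. This gives the rank and the determinant. $\square$

**Lemma 1.2** (Green). *If $B$ is a line bundle and $k\ge h^0(B)$, then $H^0(\bigwedge^kM\otimes B)=0$.*

*Proof.* Since $\bigwedge^kM\subseteq\bigwedge^kV\otimes\mathcal O_X$, a section of $\bigwedge^kM\otimes B$ can be viewed as an alternating $k$-linear map $\varphi\colon (V^*)^k\to H^0(B)$.

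If $x$ is not a base point of $L$, let $e_x\in V^*$ be evaluation at $x$, defined up to a scalar. The fiber of $M$ at $x$ is $\ker e_x$. Hence $\varphi(e_{x_1},\dots,e_{x_k})$ vanishes at $x_1$, and by skew-symmetry it vanishes at every $x_i$. A section of $B$ vanishing at $k\ge h^0(B)$ general points is zero. So $\varphi(e_{x_1},\dots,e_{x_k})=0$ for general $x_1,\dots,x_k$. The $e_x$, for $x$ in any dense open set, span $V^*$. Varying one point at a time, we get $\varphi=0$. $\square$

We now state and prove the criterion.

**Theorem 1.3.** *Let $L$ be an ample line bundle on a rational surface $X$, and let $p\ge0$.*

(a) *If $-K\cdot L\ge2$, then $L$ is base-point-free and $H^1(L)=0$.*

(b) *If $-K\cdot L\ge p+3$, then $L$ satisfies $N_p$.*

(c) *If $X$ is anticanonical, $H^0(K+L)\ne0$ and $L$ satisfies $N_p$, then $-K\cdot L\ge p+3$.*

(d) *If $H^0(K+L)=0$, then $L$ embeds $X$ as a projectively normal surface of minimal degree, whose resolution is linear and has length $-K\cdot L-3$.*

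*Proof.* Put
$$d=-K\cdot L,\qquad g=h^0(K+L),\qquad n=h^0(L).$$
By Kodaira vanishing and Riemann–Roch, $g=\chi(K+L)=1+\frac12(L^2-d)$ and $\chi(L)=g+d$.

Assume for now that $d\ge2$. Then $(K-L)\cdot L<0$, so $h^2(L)=h^0(K-L)=0$ and
$$n=g+d+h^1(L)\ge g+d .$$
For $0\le j\le n-1$, Observation 1.1 gives $\bigwedge^jM^*\cong\bigwedge^{n-1-j}M\otimes(L-F)$. By Serre duality,
$$H^2\bigl(\textstyle\bigwedge^jM\otimes mL\bigr)^*\cong H^0\bigl(\textstyle\bigwedge^{n-1-j}M\otimes(K+L-F-mL)\bigr).\tag{1.3.1}$$
If $m\ge0$, then $F+mL$ is effective, so $h^0(K+L-F-mL)\le g$. If $j\le d-1$, then $n-1-j\ge g$. Lemma 1.2 therefore gives
$$H^2\bigl(\textstyle\bigwedge^jM\otimes mL\bigr)=0\qquad\text{for } 0\le j\le d-1,\ m\ge0.\tag{1.3.2}$$

*Step 1: proof of* (a). Let $Z$ be the base scheme of $|L|$, so that
$$0\longrightarrow M\longrightarrow V\otimes\mathcal O_X\longrightarrow \mathcal I_Z\otimes L\longrightarrow0$$
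is exact. We have $H^1(\mathcal O_X)=0$, and $H^2(M)=0$ by (1.3.2). Hence $H^1(\mathcal I_Z\otimes L)=0$, and the restriction map $V\to H^0(L|_Z)$ is surjective. This map is zero by the definition of $Z$, so
$$H^0(L|_Z)=0 .$$
The kernel of $L|_Z\to L|_F$ has finite support and no sections, so it is zero. Thus $Z=F$.

Suppose that $F\neq0$. Then $h^2(K+F)=h^0(-F)=0$. Also, $H^0(L|_F)=0$ gives
$$0\ge\chi(L|_F)=L\cdot F-\tfrac12F\cdot(K+F).$$
By Riemann–Roch,
$$h^0(K+F)\ge1+\tfrac12F\cdot(K+F)\ge1+L\cdot F>0 .$$
Multiplication by a nonzero section of $K+F$ embeds $H^0(L-F)$ in $H^0(K+L)$. These spaces have dimensions $n$ and $g$, which contradicts $n\ge g+d$.

So $Z$ is empty and $H^1(L)=H^1(\mathcal I_Z\otimes L)=0$. This proves (a), and shows that $F=0$ and $n=g+d$.

*Step 2: proof of* (b). We still assume only that $d\ge2$. Let $S=\operatorname{Sym}V$ and $R=\bigoplus_{m\ge0}H^0(mL)$. Let $K_{i,q}=\operatorname{Tor}^S_i(R,\mathbf C)_{i+q}$, which is the homology of the Koszul complex
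$$\textstyle\bigwedge^{i+1}V\otimes R_{q-1}\longrightarrow\bigwedge^iV\otimes R_q\longrightarrow\bigwedge^{i-1}V\otimes R_{q+1}.$$
Property $N_p$ is equivalent to the vanishing of $K_{i,q}$ for $0\le i\le p$ and $q\ge2$. This includes very ampleness: the vanishing for $i=0$ says that $S\to R$ is onto, and then $V$ embeds $X=\operatorname{Proj}R$, because $L$ is ample.

For $m\ge0$ we have $H^1(mL)=H^2(mL)=0$. Indeed, for $m=0$ this holds because $X$ is rational, and for $m\geq1$ the above applies to $mL$. As $L$ is base-point-free, there are exact sequences
$$\textstyle0\longrightarrow\bigwedge^{j+1}M\longrightarrow\bigwedge^{j+1}V\otimes\mathcal O_X\longrightarrow\bigwedge^jM\otimes L\longrightarrow0 .$$
They identify the cycles in $\bigwedge^iV\otimes R_q$ with $H^0(\bigwedge^iM\otimes qL)$. Their long exact sequences for $j=i$ and $j=i+1$ then give, for $q\ge2$,
$$K_{i,q}\cong H^1\bigl(\textstyle\bigwedge^{i+1}M\otimes(q-1)L\bigr)\cong H^2\bigl(\textstyle\bigwedge^{i+2}M\otimes(q-2)L\bigr).\tag{1.3.3}$$
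By (1.3.2), this group vanishes for $i\le d-3$. This proves (b).

*Step 3: proof of* (c). Let $s$ be a nonzero section of $-K$, with divisor $D$. Since $K$ is not trivial, $D$ is a curve, and it has degree $d$ in the embedding given by $L$. It is not a line, because $D\cdot(K+D)=0\ne-2$. Hence $d\ge2$ and the preceding steps apply. As $n=g+d$ and $g\ge1$, formulas (1.3.3) and (1.3.1) give
$$K_{d-2,2}^{\,*}\cong H^0\bigl(\textstyle\bigwedge^{g-1}M\otimes(K+L)\bigr).$$
Take $U=s\cdot H^0(K+L)\subseteq V$. Then $\dim U=g$, $F_U\ge D$ and $M_U\subseteq M$. By Observation 1.1,
$$\mathcal O_X(F_U-D)\cong\textstyle\bigwedge^{g-1}M_U\otimes(K+L)\subseteq\bigwedge^{g-1}M\otimes(K+L).$$
The left side has a nonzero section, so $K_{d-2,2}\ne0$. Since $L$ satisfies $N_p$, it follows that $p\le d-3$.

*Step 4: proof of* (d). If $g=0$, then $d=L^2+2\ge3$ and $n=d$. Thus $M$ has rank $d-1$, and (1.3.2) holds for every $j$. By (1.3.3), $K_{i,q}=0$ for all $i$ and all $q\ge2$, so $X$ is projectively normal with a linear resolution. It has codimension $d-3$ and degree $d-2$ in $\mathbf P^{d-1}$, so its degree is minimal.

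Finally, $H^1(mL)=0$ for all $m\in\mathbf Z$, by Step 2 and Kodaira vanishing. Hence $R$ is Cohen–Macaulay, and the length of its resolution is the codimension $d-3$. $\square$

**Remark 1.4.** Part (b) contains the first assertion of [GP], Theorem 1.3, and the "if" part of the second. Parts (c) and (d) give the "only if" part under either reading of $N_p$.

If $N_p$ is taken to require that the resolution have at least $p$ steps, then the equivalence holds for every ample $L$ on an anticanonical surface. Part (b) is unaffected by this reading, since the length of the resolution is at least the codimension $n-3\ge d-3$.

If the conditions beyond the last step are regarded as vacuous, as in Definition 0.1, then the pairs in (d) satisfy $N_p$ for all $p$. They must then be excluded from the "only if", and (c) shows that they are the only exceptions.

**Remark 1.5.** The bound in (a) is sharp. On a Del Pezzo surface of degree $1$, the ample bundle $L=-K$ has $-K\cdot L=1$ and a base point.
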